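# Thresholded Fourier estimation of Poisson multinomial distributions in fixed and high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson multinomial distribution is the law of a sum of independent random basis vectors of $\mathbb R^k$. We study how many observations are needed to learn it within total variation distance $\varepsilon$, whatever the number of summands. For every fixed $k\ge4$, the exact order is $\varepsilon^{-2}\big(\log(1/\varepsilon)/\log\log(1/\varepsilon)\big)^{(k-1)/2}$. It is attained by thresholding the empirical characteristic function, in lattice directions chosen from the data, and extrapolating the discarded frequencies. For arbitrary $k$, we identify the factor multiplying $\varepsilon^{-2}$ up to a constant power. This factor is $\exp\big(\Theta(\sqrt{\log k\,\log(1/\varepsilon)})\big)$ when $e^{-k}\le\varepsilon\le1/k$ and $\varepsilon$ is small.

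## 1 Introduction

Consider $N$ independent random vectors with values in the canonical basis of $\mathbb R^k$, with arbitrary and possibly different laws. The law of their sum $S$ is called a Poisson multinomial distribution (PMD). Such laws describe counts in heterogeneous populations. They are central in anonymous games (Daskalakis and Papadimitriou (2015) [5]) and in lower bounds for entropy estimation (Valiant and Valiant (2011) [17]). We are interested in the number of independent copies of $S$ needed to learn its law within total variation distance $\varepsilon$.

The case $k=2$ is understood. Daskalakis *et al.* (2012) [3] showed that this number is bounded independently of $N$. Diakonikolas *et al.* (2016) [7] proved that its exact order is $\varepsilon^{-2}\sqrt{\log(1/\varepsilon)}$.

For general $k$, Daskalakis *et al.* (2015) [4] obtained the upper bounds $O(k^{5k}\varepsilon^{-2}\log^{k+2}(1/\varepsilon))$ and $\mathrm{poly}(k/\varepsilon)$. Diakonikolas *et al.* (2016) [8] inverted the empirical Fourier transform on an estimated ellipsoid, which gives an efficient algorithm using $O(k^{4k}\varepsilon^{-2}\log^{2k}(k/\varepsilon))$ observations. A comparable result is in Daskalakis *et al.* (2016) [2]. The precise complexity is left open in [8], where the high-dimensional case is singled out as poorly understood. Fourier methods have since been developed for other models (see e.g. Kalavasis *et al.* (2026) [12]). To our knowledge the bounds above have not been improved, and no lower bound is known in which the power of the logarithm grows with $k$.

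Our thresholding step is adapted from the density estimator of Ammous *et al.* (2023) [1], itself inspired by Duval and Kappus (2019) [9]. That estimator keeps the frequencies at which the empirical characteristic function exceeds a threshold. Its analysis needs only deviation bounds at a single frequency, and it adapts to an unknown linear change of variables. For a PMD, the relevant change of variables is a change of basis of the integer lattice, indexed by a spanning tree. Our thresholding differs in two ways: we place the threshold far above the noise level, and we extrapolate the discarded frequencies instead of setting them to zero.

We obtain two results.

* For each fixed $k\ge4$, the sample complexity is determined up to a constant factor. The exponent of the logarithm is $(k-1)/2$, and an iterated logarithm appears which is absent for $k=2$.
* For all $k$ and all sample sizes $n\ge k$, the ratio of the squared minimax risk to $1/n$ is determined up to a constant power. In particular, $k^{O(1/\eta)}\varepsilon^{-2-\eta}$ observations suffice for every $\eta\in(0,1)$, while no bound of the form $\mathrm{poly}(k,\log(1/\varepsilon))\,\varepsilon^{-2}$ is possible.

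For $k=3$ a factor $\log\log(1/\varepsilon)$ remains between our bounds. We make no claim of computational efficiency.

Several tools come from earlier work. Grouping summands by their most likely outcome, setting aside a few large ones and matching moments of the others go back to [4, 5, 8]. The ratio $\log/\log\log$ already appears in the covers of [8]. Expansions around a Poisson law and the associated norm estimates follow Roos [15, 16]. Orthogonal polynomials were used for lower bounds in Gaussian mixtures by Kim (2014) [13].

Section 2 defines the estimator and treats fixed $k$. Section 3 deals with arbitrary $k$. Section 4 contains the proofs.

**Notations.** Put $d=k-1$, $L=\log n$ and $D_j=\binom{j+d}{d}$. Laws are identified with their mass functions. A summable function $f$ on $\mathbb Z^d$ is identified with its generating function $\sum_xf(x)z^x$, so that products are convolutions. The letters $c,C$ denote positive absolute constants, and $K$ denotes constants depending only on $k$. They may change from line to line. Let
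$$R(n,k)=\inf_{\hat P}\sup_P\mathbb E\|\hat P-P\|_1,\qquad n(k,\varepsilon)=\min\{n:R(n,k)\le2\varepsilon\},$$
where $P$ ranges over all PMDs in $\mathbb R^k$ and $\hat P$ is a law computed from $n$ observations. The case $N=1$ gives the classical bound (see [11])
$$R(n,k)^2\ge ck/n\qquad(n\ge k).\tag{1.1}$$

## 2 Thresholded procedure: fixed dimension

### 2.1 Lattice directions

Let $p_{ia}$ be the probability that summand $i$ has outcome $a\in\{1,\dots,k\}$. Its *label* $a(i)$ is a most likely outcome, so that $p_{ia(i)}\ge1/k$. For $a\ne b$ set
$$\lambda_{ab}=\sum_{i:\,a(i)=a}p_{ib},\qquad\omega_{ab}=\lambda_{ab}+\lambda_{ba}.$$

Let $T$ be a spanning tree on $\{1,\dots,k\}$, rooted at $k$. Let $v_a\in\{0,1\}^T$ indicate the edges between the root and $a$, and put $X=\sum_aS_av_a\in\mathbb Z^T\simeq\mathbb Z^d$. The integer $N=\sum_aS_a$ is read from one observation. Given $N$, the map $S\mapsto X$ is a bijection between lattices, which we use without further mention.

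**Definition 2.1.** A *frame* is a triple $(T,s,\bar x)$ with $s\in[1,\infty)^T$ and $\bar x\in\mathbb R^T$. A PMD *fits* the frame if $T$ is a spanning tree of maximal weight for $\omega$ and, for every $e\in T$,
$$s_e/2\le1\vee\sqrt{\operatorname{Var}X_e}\le2s_e,\qquad|\mathbb EX_e-\bar x_e|\le s_e.$$

### 2.2 Thresholded estimator

Let $K_0,K_1,K_2$ be large constants depending on $k$, chosen in this order in the proof, and set
$$J=\lceil K_1L/\log L\rceil,\qquad M=\lceil2k^3L^{5/4}\rceil,\qquad\kappa_n=e^{-K_2J}.$$
Split the data into three subsamples of size $\lfloor n/3\rfloor$. The first three steps are performed for every tree $T$.

*Frame.* From the first subsample, let $\bar x_e$ be the empirical mean of $X_e$, and let $s_e$ be the maximum of $1$ and its empirical standard deviation.

*Thresholding.* Let
$$\mathcal Y=\prod_e\{\pm1/s_e\},\qquad\mathbb T=\prod_e[-\pi s_e,\pi s_e],\qquad\mathbb B=\{u\in\mathbb T:|u|_\infty\le K_0\sqrt L\}.$$
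For $(y,u)\in\mathcal Y\times\mathbb T$ write $t_e=u_e/s_e$ and
$$\Phi_f(y,u)=\sum_xf(x)\,e^{y\cdot(x-\bar x)+it\cdot x}.$$
For $\Omega\subset\mathcal Y\times\mathbb T$, let $\|f\|_\Omega^2=\int_\Omega|\Phi_f|^2$, with counting measure in $y$ and Lebesgue measure in $u$. We write $\|f\|_*$ when $\Omega$ is the whole space. With $P_n$ the empirical law of the second subsample, the retained set is
$$\mathcal E=\{(y,u)\in\mathcal Y\times\mathbb B:\ |\Phi_{P_n}(y,u)|\ge\kappa_n\}.$$

*Extrapolation.* Lemma 4.4 provides a list $\mathcal L$ of at most $n^K$ PMDs, depending only on the frame. For each $Q=B*A'$, where $A'\in\mathcal L$ and $B$ is any PMD with $M$ summands, let $\hat f_Q$ minimize $\|f-P_n\|_{\mathcal E}$ over the linear space
$$V_Q=\{Q*r:\ r\text{ real and supported by }[-J,J]^d\}.$$
We take $\hat f_Q=0$ if $\mathcal E$ has measure zero.

*Selection.* The estimator $\hat P$ is obtained from all these candidates, together with the function $0$, by the minimum distance rule of Lemma 4.2 applied to the third subsample.

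**Theorem 2.1.** *Let $k\ge4$. For $n$ large enough, depending on $k$ only, and for every PMD $P$,*
$$\mathbb E\|\hat P-P\|_1\le\frac K{\sqrt n}\Big(\frac{\log n}{\log\log n}\Big)^{(k-1)/4}.$$

**Remark 2.1.** The threshold is $n^{-o(1)}$, instead of $\sqrt{\log n/n}$ in [1]. This reduces the volume of retained frequencies from $L^{d/2}$ to $J^{d/2}$. The exponential weights indexed by $y$ allow us to pass from a quadratic norm to $\ell^1$ without any logarithmic loss.

### 2.3 Lower bound and sample complexity

The next result holds in every dimension.

**Theorem 2.2.** *There are absolute constants $c,c_0>0$ and $C_1\ge1$ with the following property. Let $j,\ell,q$ be positive integers with $\ell\le d$ and $\ell q\le j$. If $n\ge D_j^{C_1j}$, then*
$$nR(n,k)^2\ge c\binom d\ell\big(c_0\sqrt q\big)^\ell.$$

For fixed $k$ we have $D_j\le(j+1)^d$. We may therefore take $j$ equal to a small multiple of $L/\log L$, with $\ell=d$ and $q=\lfloor j/d\rfloor$. The resulting bound matches Theorem 2.1. Hence, for every $k\ge4$, as $\varepsilon\to0$,
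$$n(k,\varepsilon)\asymp\frac1{\varepsilon^2}\Big(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big)^{(k-1)/2},\tag{2.1}$$
with constants depending on $k$.

**Remark 2.2.** By [7], formula (2.1) fails for $k=2$. For $k=3$ its lower bound holds, and Section 4.2.2 gives the upper bound $K\varepsilon^{-2}\log(1/\varepsilon)$.

**Remark 2.3.** In [4, 8] the error is required to be at most $\varepsilon$ with a fixed probability, such as $9/10$. Our bounds hold for this definition as well: the upper bounds by Markov's inequality, and the lower bounds by the argument closing Section 4.3.

## 3 Arbitrary dimension

For $n\ge k$, let $j$ be the largest integer such that $D_j^{\,j}\le n$, and set $D(n,k)=D_j$. Since $D_1=k$, we have $j\ge1$.

**Theorem 3.1.** *There are absolute constants $c,C>0$ such that, for all $n\ge k\ge2$,*
$$c\,D(n,k)^c\le nR(n,k)^2\le C\,D(n,k)^{22}.$$

The exponent $22$ has not been optimized. To read this result, note that $j\log D_j\asymp L$ and $\log D_j\asymp(j\wedge k)\log\big(2+\frac{j\vee k}{j\wedge k}\big)$. With absolute constants, this gives
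$$\log D(n,k)\asymp\begin{cases}\sqrt{L\log(2+k^2/L)}&\text{if }\log k\le L\le k^2,\\ k\log(2+L/k^2)&\text{if }L\ge k^2.\end{cases}\tag{3.1}$$

Since $D_j\le k^j$ and $D_j\le n^{1/j}$, we always have $\log D(n,k)\le\sqrt{L\log k}$. Thus $R(n,k)\le2\varepsilon$ as soon as $\sqrt L\ge\sqrt{2\log(1/\varepsilon)+C}+22\sqrt{\log k}$. For all $k\ge2$ and $\varepsilon\le1/2$, it follows that
$$n(k,\varepsilon)\le k^C\varepsilon^{-2}\exp\Big(C\sqrt{\log k\,\log(1/\varepsilon)}\Big).$$

Conversely, let $e^{-k}\le\varepsilon\le\min(c,1/k)$. Then (1.1) gives $n(k,\varepsilon)\ge1/\varepsilon\ge k$. As $D(n,k)$ is nondecreasing in $n$, Theorem 3.1 and (3.1) yield
$$n(k,\varepsilon)\ge c\,\varepsilon^{-2}\exp\Big(c\sqrt{\log k\,\log(1/\varepsilon)}\Big).$$
In this range the factor $k^C$ is absorbed by the exponential, so the two bounds have the same form.

## 4 Proofs

### 4.1 Two general lemmas

Fix a frame. The vector $v_{ab}=v_b-v_a\in\{0,\pm1\}^T$ is supported by the path from $a$ to $b$. Let $s_{ab}$ be the minimum of $s_e$ on this path, and let $\zeta_{ab}=z^{v_{ab}}-1$. A summand with label $a$ has generating function $z^{v_a}(1+\xi_i)$, where $\xi_i=\sum_{b\ne a}p_{ib}\zeta_{ab}$. We define its *mass* $\mu_i$, and note a consequence of the Cauchy–Schwarz inequality:
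$$\mu_i=\sum_{b\ne a}\frac{p_{ib}}{s_{ab}^2},\qquad\sum_{b\ne a}\frac{p_{ib}}{s_{ab}}\le\sqrt{\mu_i}.\tag{4.1}$$
A PMD is *regular* if $\omega_e\ge s_e^2/(2k^2)$ for every edge $e\in T$ with $s_e>2$.

**Lemma 4.1.** *If $P$ fits the frame, then $\sum_i\mu_i\le2k^3$, and $\omega_e\ge s_e^2/k^2$ whenever $s_e>2$. Moreover, if $T$ is a maximal tree for $P$, then $P$ fits the empirical frame of $T$ with probability at least $1-Ck/n$.*

*Proof.* The variable $X_e$ counts the summands falling on one side of $e$, so it is a sum of independent Bernoulli variables. If $e$ separates $a$ from $b$, then
$$\operatorname{Var}X_e\ge\sum_ip_{ia}p_{ib}\ge\omega_{ab}/k.\tag{4.2}$$
Hence $\omega_{ab}\le4ks_{ab}^2$, and $\sum_i\mu_i=\sum_{a<b}\omega_{ab}/s_{ab}^2\le2k^3$.

The variance of the $i$th Bernoulli variable is at most the probability that summand $i$ falls on the side opposite to its label. So $\operatorname{Var}X_e$ is at most the sum of $\omega_{ab}$ over the pairs separated by $e$. By maximality of $T$, each term is at most $\omega_e$. Thus $\operatorname{Var}X_e\le k^2\omega_e/4$, which gives the second claim.

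Finally, let $\sigma^2=1\vee\operatorname{Var}X_e$. The fourth central moment of $X_e$ is at most $4\sigma^4$. By Chebyshev's inequality, with probability at least $1-C/n$, the empirical mean and variance are within $\sigma/2$ and $\sigma^2/2$ of their targets. A union bound over the edges concludes. ∎

The second lemma is the minimum distance method of Yatracos [19].

**Lemma 4.2.** *Let $\mathcal F$ be a family of summable real functions on $\mathbb Z^k$. Assume that the class $\mathcal A=\{\{f>f'\}:f,f'\in\mathcal F\}$ has Vapnik–Chervonenkis dimension at most $V\ge1$. From $n$ observations of $P$, one can build a law $\hat P$ with*
$$\mathbb E\|\hat P-P\|_1\le C\Big(\inf_{f\in\mathcal F}\|f-P\|_1+\sqrt{V/n}\Big).$$

*Proof.* Write $|g|_{\mathcal A}=\sup_{A\in\mathcal A}|g(A)|$, and choose $\hat f\in\mathcal F$ minimizing $|f-P_n|_{\mathcal A}$ up to $1/n$. For $f\in\mathcal F$,
$$\|\hat f-f\|_1\le2|\hat f-f|_{\mathcal A}\le4\|f-P\|_1+4|P_n-P|_{\mathcal A}+2/n.$$
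One has $\mathbb E|P_n-P|_{\mathcal A}\le C\sqrt{V/n}$ (see [6]). Take for $\hat P$ a law closest to $\hat f$ in $\ell^1$, up to $1/n$. ∎

For a finite family, the dimension of $\mathcal A$ is at most $2\log_2|\mathcal F|$.

### 4.2 Proof of Theorem 2.1

Here $k$ is fixed and $n$ is large in terms of $k$. Note that $e^{KJ}=n^{o(1)}$ for every $K$.

#### 4.2.1 Preliminaries

We first have
$$\|f\|_1\le K\|f\|_*.\tag{4.3}$$
Indeed, on the orthant where all the $y_e(x_e-\bar x_e)$ are nonnegative, $\sum_xe^{-2y\cdot(x-\bar x)}\le K\prod_es_e$. It remains to apply the Cauchy–Schwarz inequality and Parseval's identity on each orthant.

**Lemma 4.3.** *There is $c_*>0$, depending on $k$, such that every regular PMD $Q$ satisfies*
$$|\Phi_Q(y,u)|\le K\,\Phi_Q(y,0)\,e^{-c_*|u|^2}.$$
*If $P$ fits the frame, then $\mathbb Ee^{4y\cdot(X-\bar x)}\le K$ and $|\Phi_P(y,u)|\le Ke^{-c_*|u|^2}$. Moreover $|\Phi_P(y,u)|\ge e^{-K(1+|u|^2)}$ when $|t|_\infty\le1/d$.*

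*Proof.* The ratio $\Phi_Q(y,u)/\Phi_Q(y,0)$ is the characteristic function at $t$ of a PMD with probabilities $\tilde p_{ia}$ proportional to $p_{ia}e^{y\cdot v_a}$. These are within a factor $e^d$ of $p_{ia}$. The squared modulus of the ratio is
$$\prod_i\Big(1-2\sum_{a<b}\tilde p_{ia}\tilde p_{ib}\big(1-\cos(t\cdot v_{ab})\big)\Big).$$
For the upper bound, use $1-w\le e^{-w}$ and keep only the edges of $T$. Then use $1-\cos t_e\ge2t_e^2/\pi^2$ and $\sum_ip_{ia}p_{ib}\ge\omega_{ab}/k$. The edges with $s_e\le2$ have $|u_e|\le2\pi$ and only affect $K$.

If $|t|_\infty\le1/d$, every factor of the product is at least $1/2$. We then use $1-w\ge e^{-2w}$, the bound $(t\cdot v_{ab})^2\le d|u|^2/s_{ab}^2$, and $\sum_ip_{ia}p_{ib}\le4s_{ab}^2$, which follows from (4.2). Also $\Phi_P(y,0)\ge e^{-d}$ by Jensen's inequality.

The moment bound follows from Hölder's inequality, since $\mathbb Ee^{w(X_e-\mathbb EX_e)}\le\exp(Kw^2\operatorname{Var}X_e)$ for $|w|\le4d$. ∎

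We fix $K_0\ge1$ with $c_*K_0^2\ge6$, so that $\int_{\mathbb T\setminus\mathbb B}e^{-c_*|u|^2}du\le n^{-5}$.

**Lemma 4.4.** *If $K_1$ is large enough, there is a list $\mathcal L$ of at most $n^K$ PMDs, depending only on the frame, with the following property. For every $P$ fitting the frame, there are a regular PMD $Q=B*A'$, with $A'\in\mathcal L$ and $B$ having $M$ summands, and $f^*\in V_Q$, such that on $\mathcal Y\times\mathbb B$*
$$e^{-J}|\Phi_P|\le|\Phi_Q|\le e^J|\Phi_P|,\qquad|\Phi_P-\Phi_{f^*}|\le n^{-2}.\tag{4.4}$$

*Proof.* Write $P=B*A$, where $B$ collects the summands of mass larger than $L^{-5/4}$. By Lemma 4.1 there are at most $M$ of them. We complete $B$ to $M$ summands with deterministic ones located at the root. We call $A$ the *light part* of $P$.

Evaluate generating functions at $z_e=e^{y_e+it_e}$, with $(y,u)\in\mathcal Y\times\mathbb B$. The number $w_{ab}=(y+it)\cdot v_{ab}$ has real part at most $d$ and modulus at most $K\sqrt L/s_{ab}$. So (4.1) gives $|\xi_i|\le K\sqrt{L\mu_i}$. For the summands of $A$,
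$$|\xi_i|\le KL^{-1/8},\qquad\sum_i|\xi_i|^2\le KL.$$
Hence $A(z)=\exp(W_A+H_A(1))$, where
$$W_A=(y+it)\cdot\sum_iv_{a(i)}+\sum_i\Big(\xi_i-\frac{\xi_i^2}2\Big),\qquad H_A(\rho)=\sum_i\Big(\log(1+\rho\xi_i)-\rho\xi_i+\frac{\rho^2\xi_i^2}2\Big).$$
For complex $\rho$ with $|\rho|\le L^{1/24}$, we have $|H_A(\rho)|\le K|\rho|^3L^{7/8}$.

The functions $W_A-(y+it)\cdot\bar x$ belong to a fixed space of dimension at most $K$, spanned by the $y_e+it_e$, the $\zeta_{ab}$ and the $\zeta_{ab}\zeta_{ac}$. They are bounded by $KL^2$ on $\mathcal Y\times\mathbb B$. Indeed, the mean of $A$ is within $s_e+M$ of $\bar x_e$ in coordinate $e$, and $|\zeta_{ab}-w_{ab}|\le KL/s_{ab}^2$. The numbers $\lambda_{ab}(A)/s_{ab}^2$ are bounded too. By the volume bound for nets in a finite-dimensional normed space, we can choose a list $\mathcal L$ of at most $n^K$ light parts such that every light part $A$ has some $A'\in\mathcal L$ with
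$$\sup_{\mathcal Y\times\mathbb B}|W_A-W_{A'}|\le n^{-3},\qquad|\lambda_{ab}(A)-\lambda_{ab}(A')|\le n^{-3}s_{ab}^2.$$

Then $Q=B*A'$ is regular by Lemma 4.1, and
$$\Phi_P=\Phi_Q\exp\big(W_A-W_{A'}+H_A(1)-H_{A'}(1)\big).$$
The exponent is $O(L^{7/8})=o(J)$, which proves the first part of (4.4).

Let $r$ be the value at $\rho=1$ of the Taylor polynomial of degree $J$ of $\exp(H_A(\rho)-H_{A'}(\rho))$. It is a real polynomial of degree at most $J$ in the $\zeta_{ab}$, hence the generating function of a signed measure on $[-J,J]^d$. Cauchy's inequality on the circle $|\rho|=L^{1/24}$ bounds the Taylor remainder by $2e^{KL}L^{-J/24}$, where $K$ does not depend on $K_1$. This is at most $n^{-3}$ if $K_1$ is large. With $f^*=Q*r$, we get $|\Phi_P-\Phi_{f^*}|\le Ke^{2J}n^{-3}\le n^{-2}$. ∎

The next lemma shows that the elements of $V_Q$ are negligible wherever $\Phi_Q$ is small. Let $\mathbb B_0=\{u:|u_e|\le\sqrt J\wedge(s_e/d)\text{ for all }e\}$, which is contained in $\mathbb B$.

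**Lemma 4.5.** *Let $Q$ be given by Lemma 4.4. Then $|\Phi_Q|\le e^{2J}e^{-c_*|u|^2}$ and, for all $f\in V_Q$ and $(y,u)\in\mathcal Y\times\mathbb T$,*
$$|\Phi_f(y,u)|^2\le e^{KJ}\,|\Phi_Q(y,u)|^{1/2}\,e^{-c_*|u|^2/2}\,\|f\|^2_{\mathcal Y\times\mathbb B_0}.$$

*Proof.* The first bound follows from Lemma 4.3 and (4.4) at $u=0$. For the second, we use the Turán–Nazarov inequality [14]: if $p$ is a linear combination of $m$ functions $e^{i\lambda t}$ with real frequencies, $I$ is an interval and $E\subset I$ has positive measure, then
$$\sup_I|p|\le(C|I|/|E|)^{m-1}\sup_E|p|.$$
Let $I_0\subset I$ be an interval. On at least half of $I_0$, $|p|^2$ is at most twice its average over $I_0$. For $m=2J+1$ this gives
$$\sup_I|p|^2\le2\,(C|I|/|I_0|)^{4J}\,|I_0|^{-1}\int_{I_0}|p|^2.$$

Write $\Phi_f=\Phi_Q\,\tilde r$, where $\tilde r(y,\cdot)$ has at most $2J+1$ frequencies in each variable. Apply the last inequality to each variable in turn, with $I_0$ the corresponding side of $\mathbb B_0$ and $I$ the smallest interval containing $I_0$ and $u_e$. Since $|u_e|\le\pi s_e$, we have $|I|/|I_0|\le K(1+|u|/\sqrt J)$. Therefore
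$$|\tilde r(y,u)|^2\le e^{KJ+4d\sqrt J|u|}\int_{\mathbb B_0}|\tilde r(y,\cdot)|^2\le e^{KJ+c_*|u|^2}\int_{\mathbb B_0}|\tilde r(y,\cdot)|^2.$$
On $\mathbb B_0$, Lemma 4.3 and (4.4) give $|\Phi_Q|\ge e^{-KJ}$. So the last integral is at most $e^{KJ}\|f\|^2_{\mathcal Y\times\mathbb B_0}$. We conclude with $|\Phi_Q|^{3/2}\le e^{3J}e^{-3c_*|u|^2/2}$. ∎

#### 4.2.2 End of the proof of Theorem 2.1

The loss is at most $2$, so events of probability $K/n$ can be ignored. By Lemma 4.1, we may condition on the first subsample and assume that $P$ fits the frame of a maximal tree. Take $Q$ and $f^*$ from Lemma 4.4.

*Bias.* By (4.4), $\|f^*\|_{\mathcal Y\times\mathbb B_0}\le K$. Use (4.4) on $\mathbb B$, and Lemmas 4.3 and 4.5 outside $\mathbb B$. This gives $\|P-f^*\|_*\le1/n$.

*Variance.* Let $\Delta=\Phi_{P_n}-\Phi_P$. By the moment bound of Lemma 4.3, $\mathbb E|\Delta|^2\le K/n$ and $\mathbb E|\Delta|^4\le K/n^2$ at each point. Let $\mathcal N$ be the subset of $\mathcal Y\times\mathbb B$ where $|\Delta|>\kappa_n/2$. Then $\mathcal E\subset\{|\Phi_P|\ge\kappa_n/2\}\cup\mathcal N$, and the first of these sets has measure at most $KJ^{d/2}$ by Lemma 4.3. Fubini's theorem yields
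$$\mathbb E\|P_n-P\|_{\mathcal E}^2\le\frac{KJ^{d/2}}n+\frac{KL^{d/2}}{n^2\kappa_n^2}\le\frac{KJ^{d/2}}n.\tag{4.5}$$
In the same way, the measure of $\mathcal N$ has expectation at most $KL^{d/2}n^{-2}\kappa_n^{-4}\le n^{-3/2}$. We may thus assume that it is at most $n^{-1/2}$.

*Extrapolation.* On $\mathcal Y\times\mathbb B$, outside $\mathcal E\cup\mathcal N$, we have $|\Phi_Q|\le2e^J\kappa_n$. Integrate Lemma 4.5 over this set, over $\mathcal N$, and outside $\mathbb B$. For all $f\in V_Q$,
$$\|f\|^2_{\mathcal E^c}\le e^{KJ}\big(\kappa_n^{1/2}+n^{-1/2}\big)\|f\|_*^2,$$
where $K$ does not depend on $K_2$. For $K_2$ large, it follows that $\|f\|_*^2\le2\|f\|_{\mathcal E}^2$ on $V_Q$. By definition of $\hat f_Q$, we also have $\|\hat f_Q-f^*\|_{\mathcal E}\le2\|f^*-P_n\|_{\mathcal E}$. With (4.3), this gives
$$\|\hat f_Q-P\|_1\le K\big(n^{-1}+\|P_n-P\|_{\mathcal E}\big).\tag{4.6}$$

*Selection.* Condition on the first two subsamples, and fix a tree and an element $A'$ of its list. If $\mathcal E$ has positive measure, the Gram matrix of the translates of $Q=B*A'$ is positive definite, because a nonzero trigonometric polynomial vanishes only on a null set. Its entries are polynomials of degree at most $2M$ in the $Md$ parameters of $B$. By Cramer's rule, each value $\hat f_Q(x)$ is a ratio of polynomials of degree at most $L^K$ in these parameters, with positive denominator. In particular it is continuous in $B$, and we may restrict $B$ to rational parameters to ensure measurability.

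Warren's bound [18], in the form given in [10], states that $m\ge\nu$ polynomials of degree at most $\delta$ in $\nu$ real variables take at most $(8e\delta m/\nu)^\nu$ sign patterns. There are at most $n^K$ choices of two trees and two list elements. So, if the sets $\{\hat f_Q>\hat f_{Q'}\}$ shatter $m\ge2Md$ points, then
$$2^m\le n^K(8eL^Km)^{2Md}.$$
Hence their Vapnik–Chervonenkis dimension is at most $KM\log L\le KL^{5/4}\log L$. This is $o(J^{d/2})$ because $d\ge3$. Lemma 4.2, (4.5) and (4.6) prove the theorem. ∎

For the upper bound in Remark 2.2, use one candidate per tree: a PMD that fits the frame and minimizes $\|f-P_n\|_{\mathcal Y\times\mathbb B}$ up to $1/n$. When $P$ fits the frame, Lemma 4.3 shows that the $\|\cdot\|_*$ error of this candidate is at most $2\|P_n-P\|_{\mathcal Y\times\mathbb B}+K/n$. Lemma 4.2 and (4.3) then give $nR(n,k)^2\le KL^{d/2}$ for every $k$.

### 4.3 Proof of Theorem 2.2

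#### 4.3.1 Preliminaries

We keep the first $d$ coordinates of $S$, and write $\zeta_b=z_b-1$ and $D=D_j$. Note that $D\ge j+d$. Let $\pi$ be the product of $d$ Poisson laws with mean $\lambda=q/1000$. Let $C_\alpha(x)=\prod_bC_{\alpha_b}(x_b)$ be the Charlier polynomials, orthonormal in $L^2(\pi)$. They satisfy
$$(\pi*\zeta^\alpha)(x)=h_\alpha C_\alpha(x)\pi(x),\qquad h_\alpha^2=\alpha!/\lambda^{|\alpha|}.\tag{4.7}$$
Let $\mathcal I$ be the set of $\alpha\in\{0,\dots,q\}^d$ with exactly $\ell$ nonzero entries. Then $|\alpha|\le j$ on $\mathcal I$, and $|\mathcal I|\le D$. Set
$$\Xi(x)=\sum_{\alpha\in\mathcal I}C_\alpha(x)^2,\qquad\Gamma=\sum_x\pi(x)\sqrt{\Xi(x)}.$$

**Lemma 4.6.** *We have $\Gamma^2\ge\binom d\ell(c_0\sqrt q)^\ell$ for an absolute constant $c_0>0$.*

*Proof.* For $x\in\mathbb N$, put $\chi(x)=\sum_{m=1}^qC_m(x)^2$. Then $\Xi(x)=\sum_{|U|=\ell}\prod_{b\in U}\chi(x_b)$. By the Cauchy–Schwarz inequality,
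$$\Gamma\ge\binom d\ell^{1/2}\Big(\mathbb E\sqrt{\chi(Z)}\Big)^\ell,$$
where $Z$ is Poisson with mean $\lambda$. It suffices to prove $\mathbb E\sqrt{\chi(Z)}\ge cq^{1/4}$. Since this expectation is positive, we may assume that $q$ is large.

Let $m=\lfloor q/2\rfloor$ and $x\in\{0,\d,m\}$, and consider $p(w)=\prod_{r=1}^m(1-(w-x)^2/r^2)$. On $\mathbb N$, this polynomial equals $1$ at $x$ and vanishes at the other points up to $x+m$. For $h>m$,
$$|p(x+h)|=\binom{h-1}m\binom{h+m}m\le8^h,\qquad\mathbb P(Z\ge h)\le(e\lambda/h)^h\le128^{-h}.$$
Thus $\mathbb Ep(Z)^2\le\mathbb P(Z=x)+2^{-m}\le C/\sqrt q$. Expanding $p$ in the Charlier basis gives $1=p(x)^2\le(1+\chi(x))\,\mathbb Ep(Z)^2$. So $\chi(x)\ge c\sqrt q$ for $x\le m$, and $\mathbb P(Z\le m)\ge1/2$. ∎

We shall prove $nR(n,k)^2\ge c\Gamma^2$. By (1.1), we may assume $\Gamma\ge1$. Let $\varphi$ be the standard Gaussian density on $\mathbb R^{\mathcal I}$. Write $\theta\cdot\mathbf C=\sum_\alpha\theta_\alpha C_\alpha$, and set
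$$\Theta=\{\theta:\ |\theta|_1\le100D,\ \|\theta\cdot\mathbf C\|_{L^1(\pi)}\le100\Gamma\}.$$
By Markov's inequality, $\int_\Theta\varphi\ge0.98$. Put $\epsilon=1/(4\sqrt n)$.

**Lemma 4.7.** *If $C_1$ is large enough, there are PMDs $g_\theta$, $\theta\in\Theta$, with $D$ summands, such that $f_\theta=\pi*g_\theta$ satisfies*
$$f_\theta\ge\pi/2,\qquad f_\theta=f_0+\epsilon\,\pi\,(\theta\cdot\mathbf C+e_\theta),\qquad\|e_\theta\|_{L^2(\pi)}\le1/16.$$

*Proof.* Let $\tau=c_1D^{-4}$, with $c_1$ a small absolute constant. For $\alpha\in\mathcal I$, choose $b(\alpha)$ with $\alpha_{b(\alpha)}\ge1$. Let $\mathbf e_b$ denote the basis vectors, and put $\alpha'=\alpha-\mathbf e_{b(\alpha)}$.

Index the summands by the $\gamma\in\mathbb N^d$ with $|\gamma|\le j$. Give summand $\gamma$ the probabilities $p_\gamma=\tau(\gamma+\mathbf 1)+\delta_\gamma$ on the first $d$ outcomes, where
$$\delta_\gamma=\epsilon\sum_{\alpha\in\mathcal I}\frac{\theta_\alpha(-1)^{|\gamma|}}{h_\alpha\,|\alpha'|!\,\tau^{|\alpha'|}}\binom{\alpha'}\gamma\mathbf e_{b(\alpha)}.$$
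Since $h_\alpha^{-1}\le j^{j/2}$, we have $\sum_\gamma|\delta_\gamma|_1\le\epsilon D^{Cj}$. For $C_1$ large this is at most $\tau$. Then $p_\gamma\ge0$ and $\sum_\gamma|p_\gamma|_1\le1/2$. So $g_\theta=\prod_\gamma(1+p_\gamma\cdot\zeta)$ is a PMD giving mass at least $1/2$ to the origin, and $f_\theta\ge\pi/2$.

The part of $g_\theta$ that is linear in $\delta$ equals $g_0\sum_\gamma(\delta_\gamma\cdot\zeta)/(1+\tau(\gamma+\mathbf 1)\cdot\zeta)$. Write $\zeta^{\alpha'}=\zeta_{b_1}\cdots\zeta_{b_m}$, and let $U_1,\dots,U_m$ be independent and uniform on $[0,1]$. The integral formula for finite differences of $w\mapsto1/(1+w)$ gives
$$\sum_\gamma\frac{(-1)^{|\gamma|}\binom{\alpha'}\gamma}{1+\tau(\gamma+\mathbf 1)\cdot\zeta}=m!\,\tau^m\zeta^{\alpha'}\,\mathbb E\Big(1+\tau\mathbf 1\cdot\zeta+\tau\sum_rU_r\zeta_{b_r}\Big)^{-m-1}.$$
Hence the linear part is $\epsilon\sum_\alpha\theta_\alpha h_\alpha^{-1}\zeta^\alpha F_\alpha$, where $F_\alpha$ is $g_0$ times the last expectation. Each $\zeta^\alpha F_\alpha$ is a polynomial of degree at most $D$.

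Let $\rho=\sqrt{1000D}$, and consider the submultiplicative norm $\|\sum_\beta F_\beta\zeta^\beta\|_\rho=\sum_\beta|F_\beta|\rho^{|\beta|}$. If $|\alpha+\beta|\le D$, then $h_{\alpha+\beta}\le h_\alpha\rho^{|\beta|}$. So (4.7) shows that
$$\big\|(\pi*\zeta^\alpha F)/\pi\big\|_{L^2(\pi)}\le h_\alpha\|F\|_\rho\qquad\text{whenever }\deg(\zeta^\alpha F)\le D.$$

Each linear form entering $F_\alpha$ has norm at most $\tau\rho D$. Therefore
$$\|F_\alpha-1\|_\rho\le(1-\tau\rho D)^{-2D}-1\le Cc_1D^{-3/2}.$$
Replacing all the $F_\alpha$ by $1$ thus contributes at most $Cc_1\le1/32$ to the norm of $e_\theta$. The terms of $g_\theta$ of degree at least two in $\delta$ have $\|\cdot\|_\rho$ norm at most $C(\rho\sum_\gamma|\delta_\gamma|_1)^2\le\epsilon^2D^{Cj}$. This is at most $\epsilon/32$ for $C_1$ large. ∎

#### 4.3.2 End of the proof of Theorem 2.2

The law $\pi$ is an $\ell^1$ limit of multinomial laws. So the $f_\theta$ are limits of PMDs with a common number of summands, uniformly in $\theta$. It is therefore enough to bound the minimax risk over $\{f_\theta:\theta\in\Theta\}$.

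If $\theta,\theta'\in\Theta$ and $|\theta-\theta'|_2\le1$, Lemma 4.7 gives
$$\sum_x\big(\sqrt{f_\theta}-\sqrt{f_{\theta'}}\big)^2\le\sum_x\frac{(f_\theta-f_{\theta'})^2}\pi\le4\epsilon^2=\frac1{4n}.$$
The laws of the corresponding samples are then at total variation distance at most $1/2$.

Fix an estimator $\hat P$ and a point $x$ with $\Xi(x)>0$. Consider the unit vector $w=\mathbf C(x)/\sqrt{\Xi(x)}$ and the statistic
$$\hat\psi=\frac{\hat P(x)-f_0(x)}{\epsilon\,\pi(x)\sqrt{\Xi(x)}}.$$
When $\theta$ and $\theta+w$ belong to $\Theta$, the two-point inequality gives
$$\mathbb E_\theta|\hat\psi-w\cdot\theta|+\mathbb E_{\theta+w}|\hat\psi-w\cdot(\theta+w)|\ge1/2.$$
Integrate this against $\min(\varphi(\theta),\varphi(\theta+w))$. This function has total mass larger than $0.61$, of which at most $0.04$ is lost through the restriction to $\Theta$. We obtain
$$\int_\Theta\mathbb E_\theta|\hat\psi-w\cdot\theta|\,\varphi(\theta)\,d\theta\ge1/8.$$
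Multiply by $\epsilon\pi(x)\sqrt{\Xi(x)}$ and sum over $x$. By Lemma 4.7 and $\Gamma\ge1$,
$$\sup_{\theta\in\Theta}\mathbb E_\theta\|\hat P-f_\theta\|_1\ge\epsilon\Gamma/8-\epsilon/16\ge\epsilon\Gamma/16.$$
Lemma 4.6 completes the proof. ∎

To justify Remark 2.3, note that the family $\{f_\theta\}$ has $\ell^1$ diameter at most $201\epsilon\Gamma$. Suppose that an estimator has error at most $\eta$ with probability $1-10^{-4}$. Its projection on the family has expected error at most $2\eta+0.0201\,\epsilon\Gamma$, so $\eta\ge c\epsilon\Gamma$. Confidence $9/10$ can be raised to $1-10^{-4}$ by a bounded number of repetitions, at the cost of a factor $3$ in the error.

### 4.4 Proof of Theorem 3.1

#### 4.4.1 Preliminaries

Fix a frame, and let $\Lambda=8k^{5/2}$. All constants are now absolute.

**Lemma 4.8.** *If $Q$ is regular, then for all $m\ge1$ and all pairs $a_r\ne b_r$,*
$$\|\zeta_{a_1b_1}\cdots\zeta_{a_mb_m}Q\|_1\le(\Lambda\sqrt m)^m\prod_{r=1}^ms_{a_rb_r}^{-1}.$$

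*Proof.* A summand with label $a$ can be generated as follows. For each $b\ne a$, with probability $2p_{ib}/k$, it is a fair coin on $\{a,b\}$. Otherwise it is drawn from a residual law, which is nonnegative because $p_{ia}\ge1/k$. Let $N_e$ be the number of coins on the edge $e\in T$. It is a sum of independent Bernoulli variables with mean $\bar N_e=2\omega_e/k$, and $\bar N_e\ge s_e^2/k^3$ if $s_e>2$. Given the types of the summands, $Q$ has a convolution factor $\mathrm{Bin}(N_e,1/2)$ along each coordinate $e$.

The orthogonality of Krawtchouk polynomials gives (see [16]), for $1\le r\le m$,
$$\|(z-1)^r\,\mathrm{Bin}(N_e,1/2)\|_1\le2^r\binom{N_e+r}r^{-1/2}\le\Big(\frac{4m}{N_e+m}\Big)^{r/2}.$$
Since $\mathbb P(N_e<\bar N_e/2)\le e^{-\bar N_e/8}\le(4m/\bar N_e)^{m/2}$, we have
$$\mathbb E\Big(\frac{4m}{N_e+m}\Big)^{m/2}\le\Big(\frac{64m}{\bar N_e}\Big)^{m/2}.$$
By Hölder's inequality, in a product of $m$ factors $z_e-1$, each factor costs at most $8\sqrt{k^3m}/s_e$. For $s_e\le2$ we simply use the bound $2$. Finally, $\zeta_{ab}$ is a sum of at most $k$ terms $\pm z^x(z_e-1)$, with $e$ on the path from $a$ to $b$. ∎

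**Lemma 4.9.** *Let $j\ge1$, $n\ge k$ and $G=8000\,k^8n^{2/j}$, and assume that $4k^2G\le n^2$. The PMDs fitting the frame have an $\ell^1$ cover of radius $Ck^6GD_j/n$ and cardinality at most $\exp(CGD_j\log n)$.*

*Proof.* Let $\varrho=n^{-1/j}/(5\Lambda)$ and $\eta=n^{-2}$. Each summand of mass larger than $\varrho^2/2$ forms a *single* group. The others are collected into *proper* groups, each with a common label and total mass at most $\varrho^2$. We can arrange that at most one group per label has mass $\varrho^2/2$ or less. By Lemma 4.1, there are at most $4k^3/\varrho^2+k\le G$ groups.

*Expansion of a proper group.* Let $a$ be its label and $\lambda_b=\sum_ip_{ib}$, with the sum over the group. Then
$$\prod_i(1+\xi_i)=e^{\sum_b\lambda_b\zeta_{ab}}\,g,\qquad g=\prod_i(1+\xi_i)e^{-\xi_i}=\sum_\alpha g_\alpha\zeta^\alpha,$$
where $\zeta^\alpha=\prod_{b\ne a}\zeta_{ab}^{\alpha_b}$. The first factor is a product of Poisson laws, and $g$ has no linear term.

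Taking absolute values of the Taylor coefficients of $(1+w)e^{-w}$ gives the function $2+(w-1)e^w$. It is at most $e^{w^2}$ for $w\ge0$, as one sees by comparing derivatives. With $s^\alpha=\prod_bs_{ab}^{\alpha_b}$, (4.1) yields $\sum_\alpha|g_\alpha|\rho^{|\alpha|}/s^\alpha\le e^{\rho^2\varrho^2}$ for all $\rho>0$. Choose $\rho^2=m/(2\varrho^2)$. The numbers $\tilde g_\alpha=g_\alpha(\Lambda\sqrt{|\alpha|})^{|\alpha|}/s^\alpha$ then satisfy
$$\sum_{|\alpha|=m}|\tilde g_\alpha|\le(\sqrt{2e}\,\varrho\Lambda)^m\le(n^{-1/j}/2)^m.\tag{4.8}$$

*Signatures.* The signature of a PMD records the number of groups, their labels and their types. It also records the following numbers in $[-1,1]$, rounded down to multiples of $\eta$:

* the $p_{ib}$, for each single group;
* the $\lambda_b/s_{ab}^2$ and the $\tilde g_\alpha$ with $1\le|\alpha|\le j$, for each proper group;
* the $(\mathbb EX_e-\bar x_e)/s_e$.

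Since $k\le D_j$, there are at most $\exp(CGD_j\log n)$ signatures. We now compare two PMDs $P,P'$ with the same signature, in three steps.

*Equalizing the Poisson parameters.* For each proper group and each $b$, let $r=|\lambda_b-\lambda_b'|\le\eta s_{ab}^2$. To the law with the smaller parameter, add an independent vector $Zv_{ab}$, where $Z+\lfloor r\rfloor$ is Poisson with mean $r$. Then $0\le\mathbb EZ\le r\wedge1\le\sqrt\eta\,s_{ab}$ and $\mathbb EZ(Z-1)\le r$.

For every integer $m$, the function $z^m-1-m(z-1)$ is $(z-1)^2$ times a Laurent polynomial of $\ell^1$ norm $m(m-1)/2$. By Lemma 4.8, each addition therefore moves the law by at most $\Lambda\sqrt\eta+\Lambda^2\eta$. It moves the mean by at most $\sqrt\eta\,s_e$ in coordinate $e$. There are at most $Gk$ additions.

*Exchanging the groups.* Replace the groups of the first law by those of the second, one at a time, keeping the deterministic shift unchanged. A single group costs at most $2k\eta$, and moves each coordinate of the mean by at most $k\eta$.

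Exchanging a proper group only replaces $g$ by $g'$, and preserves the mean. The summands of the other groups form a regular PMD. Indeed, for an edge with $s_e>2$, their weight is at least
$$s_e^2\,(k^{-2}-\varrho^2-G\eta)\ge s_e^2/(2k^2).$$
The remaining factors are probability laws, which do not increase $\ell^1$ norms. By Lemma 4.8 and (4.8), the cost is at most $\sum_\alpha|\tilde g_\alpha-\tilde g_\alpha'|\le D_j\eta+2/n$.

*Adjusting the shift.* The two laws now differ by an integer translation, equal to the difference of their means. Its coordinate $e$ is at most $CGk\sqrt\eta\,s_e$ in absolute value. By Lemma 4.8, this translation costs at most $CGk^2\Lambda\sqrt\eta$.

Adding up, $\|P-P'\|_1\le Ck^6GD_j/n$. One representative of each signature gives the cover. ∎

#### 4.4.2 End of the proof of Theorem 3.1

*Upper bound.* Use half of the data to compute the frames of the $k^{k-2}$ trees. Apply Lemma 4.2 to the other half and to the union of the covers of Lemma 4.9. With Lemma 4.1, we get
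$$R(n,k)\le C\Big(\frac{k^6GD_j}n+\sqrt{\frac{GD_j\log n}n}\Big).$$
Since $R(n,k)\le2$, it follows that
$$nR(n,k)^2\le Ck^{14}D_j\,n^{2/j}\log n\qquad\text{for all }j\ge1.\tag{4.9}$$
If the assumption $4k^2G\le n^2$ fails, (4.9) holds trivially.

Now let $j$ be the index defining $D=D(n,k)$. We have $k\le D$ and $n^{1/(j+1)}<D_{j+1}\le kD\le D^2$. In particular $\log n\le2(j+1)\log D\le2D^2$. Applying (4.9) with $j+1$ gives $nR(n,k)^2\le CD^{22}$.

*Lower bound.* Let $j'=\lfloor j/C_1\rfloor$. If $j'=0$, then $D\le k^{C_1}$ and (1.1) suffices. Otherwise $n\ge D_{j'}^{C_1j'}$, so Theorem 2.2 applies with $j'$. The sequence $m\mapsto\log D_m$ is concave and vanishes at $0$, hence
$$D_m\ge D_{m'}^{\,m/m'}\qquad(m\le m').\tag{4.10}$$
It is thus enough to prove $nR(n,k)^2\ge cD_{j'}^c$. We may assume $c_0\le1/3$, and we put $q_0=\lceil c_0^{-4}\rceil$.

Suppose first that $j'\ge q_0d$. Take $\ell=d$ and $q=\lfloor j'/d\rfloor$. Then $(c_0\sqrt q)^d\ge q^{d/4}$, while $D_{j'}\le(e(q+2))^d\le q^{2d}$. The claim follows.

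Suppose next that $j'<q_0d$. If $d<c_0^{-2}$, then $D_{j'}$ is bounded and (1.1) suffices. Otherwise take $q=1$ and $\ell=\min(j',\lfloor c_0^2d\rfloor)$, so that $\ell\ge cj'$ and $d/\ell\ge c_0^{-2}\ge9$. Then
$$\binom d\ell c_0^\ell\ge(d/\ell)^{\ell/2},\qquad D_\ell\le(2ed/\ell)^\ell\le(d/\ell)^{2\ell}.$$
Theorem 2.2 gives $nR(n,k)^2\ge cD_\ell^{1/4}$, and (4.10) completes the proof. ∎
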